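\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\de}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pa}{\mathcal{P}}
\DeclareMathOperator{\cat}{cat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Connecting geodesics of a Randers-Kropina metric]
{Connecting geodesics of a Randers-Kropina metric via small transverse loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Caponio, Javaloyes and Masiello on the existence of infinitely many geodesics joining two points of a non-contractible Randers-Kropina space. The homotopy theory of control systems used in the original proof is replaced by an explicit deformation, which adds many small loops to a path. The Lorentzian convergence argument is replaced by a passage to the limit in a smooth Hamiltonian system. The two uniformity assumptions of the original theorem are not needed, and nonintegrability is required only at the points where the metric is singular.
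\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A Randers-Kropina metric $F$ on a manifold $S$ measures travel time in Zermelo's navigation problem when the wind is at most as fast as the ship. It also measures the arrival time of light rays in a spacetime $S\times\R$ in which $\partial_t$ is a causal Killing field; see \cite{CaJaSa24} for both descriptions. Where the wind is exactly as fast as the ship, $F$ is defined only on a half-space $\{\omega<0\}$, for a certain one-form $\omega$, and it blows up at the non-zero vectors of $\ker\omega$. For this reason critical point theory does not apply directly to its energy functional.

Caponio, Javaloyes and Masiello \cite[Theorem 5.1]{CJM} proved that two points of a non-contractible $S$ are nevertheless joined by geodesics of arbitrarily large length. Their main assumptions are a completeness condition and a uniform version of the condition $\omega\wedge\de\omega\neq0$. As in \cite{BaCaFl17,CaGiMS21}, they approximate $F$ from below by regular Randers metrics $F_\eps$, and they consider the Lusternik-Schnirelman critical values of the energy of $F_\eps$. Two facts must then be proved. The first is that each of these values stays bounded as $\eps\to0$. In \cite{CJM} this rests on a theorem of Caponio, Masiello and Suhr \cite{CaMaSu24}, according to which a certain space of trajectories of a control system is homotopy equivalent to the whole path space. The second is that geodesics of $F_\eps$ with bounded lengths accumulate at a geodesic of $F$. This is obtained there from Fermat's principle, from convex neighborhoods common to a family of Lorentzian metrics, and from causality theory. The recent multiplicity results for Randers-Kropina metrics in \cite{CaGeMa26} build on the same methods. In \cite{BarCap26}, control systems are removed from the related problem of joining two events by one spacetime geodesic, where a single comparison curve suffices.

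We keep the approximation and the minimax scheme of \cite{CJM}, and prove both facts directly. For the first, a homotopy equivalence is more than is needed: it is enough to push each compact set of paths into a set of bounded $F$-energy. We write down a small admissible loop based at each point (Lemma~\ref{loops}) and run around these loops many times while the base point follows the given path (Proposition~\ref{deformation}). For the second, we use that the Hamiltonian dual to $F$ is smooth at all non-zero covectors, even where $F$ is singular. The Ascoli-Arzel\`a theorem then gives the limit geodesic (Proposition~\ref{limit}). Beyond textbook material, we quote only two results, both of which are also used in \cite{CJM}: the theorem of Fadell and Husseini, and Lusternik-Schnirelman theory for a regular Finsler metric. The outcome, Theorem~\ref{main}, has the conclusion of \cite[Theorem 5.1]{CJM} under weaker hypotheses (see Remark~\ref{comparison}).

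The ideas behind both steps are classical. The Hamiltonian description of navigation metrics appears, for instance, in \cite{Ziller83}. Adding a fast oscillation together with a second order correction goes back to Nash and Kuiper and underlies convex integration \cite{Gromov86}; our formula is similar to Theilli\`ere's corrugation process \cite{Theill22}. The use of different frequencies to produce different brackets comes from control theory \cite{SusLiu91}. Moreover, full $h$-principles are known for curves transverse to a bracket-generating distribution \cite{PinShi20,Bhowmi22,MarPin22}. None of these results is used below.

\section{Randers-Kropina metrics and their Hamiltonian}\label{hamsec}

Let $S$ be a connected manifold without boundary, with a Riemannian metric $g_0$, a one-form $\omega$ and a function $\Lambda\geq0$, all smooth. Norms $|\cdot|$, the duality $\sharp$, the connection $\nabla$ and the exponential map refer to $g_0$. We assume that
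\[
\rho:=\sqrt{\Lambda+|\omega|^2}>0\quad\text{on } S.
\]
The set of \emph{admissible} vectors
\[
\A:=\{(x,v)\in TS:\ \Lambda(x)>0\ \text{ or }\ \omega(v)<0\}
\]
is open in $TS$. The \emph{Randers-Kropina metric} is the function on $\A$ given by
\begin{equation}\label{F}
F(x,v):=\frac{|v|^2}{-\omega(v)+\sqrt{\Lambda(x)|v|^2+\omega(v)^2}}
\end{equation}
for $v\neq0$, and by $F(x,0):=0$ where $\Lambda(x)>0$. We often omit the base point $x$. The function $F$ is positively homogeneous of degree one, continuous on $\A$, and smooth and positive at the non-zero vectors of $\A$. It is a Randers metric where $\Lambda>0$ and a Kropina metric where $\Lambda=0$.

For $v\neq0$, the equation $|v|^2+2\tau\omega(v)-\Lambda\tau^2=0$ has a positive root $\tau$ exactly when $v\in\A$, and this root is $F(v)$. Therefore
\begin{equation}\label{sphere}
\{v\in \A\cap T_xS: F(v)=1\}=\Sigma_x\setminus\{0\},\qquad
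\Sigma_x:=\{v\in T_xS:|v+\omega^\sharp|=\rho(x)\}.
\end{equation}

Geodesics are the critical points of the energy $\frac12\int F^2(\dot\sigma)$ among curves with admissible velocity and fixed endpoints. The non-constant ones are, up to an increasing affine change of parameter, the \emph{unit geodesics}, namely the smooth curves which satisfy $F(\dot\sigma)=1$ and, in local coordinates,
\begin{equation}\label{EL}
\frac{\de}{\de t}\,\partial_vF(\sigma,\dot\sigma)=\partial_xF(\sigma,\dot\sigma).
\end{equation}

Consider the support function of the sphere $\Sigma_x$,
\[
H(x,p):=\max_{v\in\Sigma_x}p(v)=\rho(x)|p|-p(\omega^\sharp),\qquad p\in T_x^*S\setminus\{0\}.
\]
It is smooth on all of $T^*S\setminus0$, and it is non-negative because $\rho\geq|\omega|$. The maximum is attained at the point
\begin{equation}\label{Hp}
\partial_pH(x,p)=\rho\,\frac{p^\sharp}{|p|}-\omega^\sharp\in\Sigma_x .
\end{equation}
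By an \emph{orbit} of $H$ we mean a solution $(\sigma,p)$ in $T^*S\setminus0$ of Hamilton's equations $\dot\sigma=\partial_pH$, $\dot p=-\partial_xH$. The function $H$ is constant along each orbit. By homogeneity, multiplying $p$ by a positive constant takes orbits to orbits.

\begin{lemma}\label{hamilton}
The unit geodesics of $F$ are the projections of the orbits on which $H>0$. An orbit on which $H=0$ projects to a single point, at which $\Lambda$ vanishes.
\end{lemma}

\begin{proof}
Let $H(x,p)=1$ and $v=\partial_pH(x,p)$. Then $p(v)=1$, so $v\neq0$, and $F(x,v)=1$ by \eqref{sphere}. In local coordinates, the function
\[
(y,w)\longmapsto H(y,p)F(y,w)-p(w)
\]
vanishes at $(x,v)$, and it is non-negative nearby because $w/F(y,w)\in\Sigma_y$. Its differential at $(x,v)$ is thus zero, that is,
\begin{equation}\label{legendre}
\partial_vF(x,v)=p,\qquad \partial_xF(x,v)=-\partial_xH(x,p).
\end{equation}
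Every $v$ with $F(v)=1$ arises in this way: take $p^\sharp=(v+\omega^\sharp)/(|v|^2+\omega(v))$, where the denominator equals $\frac12(|v|^2+\Lambda)>0$. Under this correspondence, \eqref{legendre} turns \eqref{EL} into Hamilton's equations on the level $H=1$. Rescaling $p$ gives the first statement.

If $H(x,p)=0$, then $\rho|p|=p(\omega^\sharp)\leq|\omega||p|$. This forces $\Lambda(x)=0$ and $\rho\,p^\sharp/|p|=\omega^\sharp$, so $\partial_pH(x,p)=0$ by \eqref{Hp}. The second statement follows.
\end{proof}

\section{The approximation with Randers metrics}\label{approxsec}

For $\eps\geq0$, let $F_\eps$ and $H_\eps$ be obtained from $F$ and $H$ by replacing $\Lambda$ with $\Lambda+\eps$. Lemma~\ref{hamilton} applies to each pair $F_\eps,H_\eps$. For $\eps>0$, $F_\eps$ is a Randers metric, hence a regular Finsler metric defined on all of $TS$. From \eqref{F} we read that, for $0<\eps\leq\eps'$,
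\begin{equation}\label{monotone}
F_{\eps'}\leq F_\eps\ \text{ on } TS,\qquad F_\eps\leq F\ \text{ on }\A .
\end{equation}
The completeness condition of \cite{CJM} is the following:
\begin{equation}\tag{$\star$}\label{star}
\begin{gathered}
\text{for some $\bar\eps\in(0,1]$, each closed forward ball of $F_{\bar\eps}$ meets}\\
\text{each closed backward ball of $F_{\bar\eps}$ in a compact set.}
\end{gathered}
\end{equation}
By \eqref{monotone}, every $F_\eps$ with $0<\eps\leq\bar\eps$ then has the same property.

\begin{proposition}\label{limit}
Assume \eqref{star}, and let $x_0,x_1\in S$ satisfy $x_0\neq x_1$ or $\Lambda(x_0)>0$. Let $\eps_n\in(0,\bar\eps]$ tend to $0$, and let $\sigma_n\colon[0,T_n]\to S$ be a unit geodesic of $F_{\eps_n}$ from $x_0$ to $x_1$, with $T_n\to T\in(0,+\infty)$. Then $F$ has a geodesic of length $T$ from $x_0$ to $x_1$.
\end{proposition}

\begin{proof}
Take $R>\sup_nT_n$. By \eqref{monotone}, each $\sigma_n$ has $F_{\bar\eps}$-length less than $R$. It therefore lies in the intersection $Q$ of the closed forward $F_{\bar\eps}$-ball of radius $R$ about $x_0$ with the closed backward one about $x_1$. By \eqref{star}, $Q$ is compact.

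Use Lemma~\ref{hamilton} to lift $\sigma_n$ to an orbit $(\sigma_n,p_n)$ of $H_{\eps_n}$, scaled so that $|p_n(0)|=1$. Since $\rho>0$, the Hamiltonian vector field $V_\eps$ of $H_\eps$ is smooth in $(\eps,x,p)\in[0,\bar\eps]\times(T^*S\setminus0)$. The derivative of $\log|p|$ along $V_\eps$ is homogeneous of degree zero in $p$, so its absolute value is at most a constant $C$ for $x\in Q$ and $\eps\in[0,\bar\eps]$. Hence the curves
\[
z_n(s):=(\sigma_n,p_n)(T_ns),\qquad s\in[0,1],
\]
stay in the compact set $\{x\in Q,\ e^{-CR}\leq|p|\leq e^{CR}\}$. They solve $\dot z_n=T_nV_{\eps_n}(z_n)$, and $T_nV_{\eps_n}\to TV_0$ uniformly on this set. By the Ascoli-Arzel\`a theorem, a subsequence converges uniformly to a solution of $\dot z=TV_0(z)$.

We obtain an orbit of $H$, defined on $[0,T]$, whose projection joins $x_0$ to $x_1$. If $H$ vanished on it, Lemma~\ref{hamilton} would give $x_0=x_1$ and $\Lambda(x_0)=0$, which is excluded. So $H>0$ on the orbit, and its projection is a unit geodesic of $F$.
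\end{proof}

\section{Small loops and admissible curves}\label{loopsec}

In this section we assume that
\begin{equation}\label{nonint}
(\omega\wedge\de\omega)_x\neq0\quad\text{whenever }\Lambda(x)=0 .
\end{equation}
Equivalently, at each zero of $\Lambda$ the restriction of $\de\omega$ to $\ker\omega$ is not zero. Near such a point, $\omega$ has negative integral over a suitable small circle. A second order correction in the direction of $\omega^\sharp$ spreads this integral evenly along the circle and makes it admissible. The next lemma does this for all base points at once.

\begin{lemma}\label{loops}
Assume \eqref{nonint} and let $Q\subset S$ be compact. There exist $r_0>0$ and a smooth map $[0,r_0]\times S\times\R\to S$, $(r,x,\theta)\mapsto\lambda_r(x,\theta)$, which is $2\pi$-periodic in $\theta$, satisfies $\lambda_0(x,\theta)=\lambda_r(x,0)=x$, and is such that
\[
\partial_\theta\lambda_{r_0}(x,\theta)\in\A\qquad\text{for all } x\in Q,\ \theta\in\R .
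\]
\end{lemma}

\begin{proof}
Near each zero of $\Lambda$ in $Q$, choose sections $X,Y$ of $\ker\omega$ with $\de\omega(X,Y)<0$, and multiply both by the same bump function. By compactness we obtain finitely many vector fields $X_1,Y_1,\dots,X_l,Y_l$, compactly supported in $\{\omega\neq0\}$ and annihilated by $\omega$, such that
\[
\mu:=-\frac12\sum_{j=1}^l j\,\de\omega(X_j,Y_j)\geq0\ \text{ on } S,\qquad \Lambda+\mu>0\ \text{ on } Q .
\]
Denoting $\partial_\theta$ by a prime, set
\[
a(x,\theta):=\sum_{j=1}^l\big((\cos j\theta-1)\,X_j(x)+\sin j\theta\;Y_j(x)\big),\qquad
f:=(\nabla_a\omega)(a').
\]
By the orthogonality of the trigonometric system, the mean value of $f(x,\cdot)$ over a period is
\[
\sum_{j=1}^l\frac j2\big((\nabla_{X_j}\omega)(Y_j)-(\nabla_{Y_j}\omega)(X_j)\big)=-\mu(x).
\]
Consequently
\[
b(x,\theta):=-\frac{\omega^\sharp}{|\omega|^2}\int_0^\theta\big(f(x,\vartheta)+\mu(x)\big)\,\de\vartheta,
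\]
extended by zero where $\omega=0$, is $2\pi$-periodic in $\theta$. Both $a$ and $b$ are smooth, vanish for $\theta=0$, and vanish for $x$ outside a compact set. For small $r\geq0$ we can therefore define
\begin{equation}\label{lambda}
\lambda_r(x,\theta):=\exp_x\big(r\,a(x,\theta)+r^2\,b(x,\theta)\big),
\end{equation}
and only admissibility remains to be checked.

Taylor's formula in normal coordinates at $x$ gives, for $u,w\in T_xS$ with $u$ small,
\[
(\exp_x^*\omega)_u(w)=\omega(w)+(\nabla_u\omega)(w)+O(|u|^2|w|).
\]
We take $u=ra+r^2b$ and $w=u'$. Since $\omega(a')=0$ and $\omega(b')=-f-\mu$, we get
\[
\omega(\partial_\theta\lambda_r)=r^2\big(\omega(b')+f\big)+O(r^3)=-r^2\mu(x)+O(r^3),
\]
uniformly on $Q\times\R$. Thus
\[
\Lambda(\lambda_r)-r^{-2}\,\omega(\partial_\theta\lambda_r)=\Lambda(x)+\mu(x)+O(r)
\]
is positive on $Q\times\R$ for a small enough $r=r_0>0$. At each point of $Q\times\R$ we then have $\Lambda(\lambda_{r_0})>0$ or $\omega(\partial_\theta\lambda_{r_0})<0$, as required.
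\end{proof}

Fix $x_0,x_1\in S$, and let $\Pa$ be the Hilbert manifold of $W^{1,2}$ paths $\sigma\colon[0,1]\to S$ from $x_0$ to $x_1$. For $\eps>0$ and $\sigma\in\Pa$, put $E_\eps(\sigma):=\frac12\int_0^1F_\eps^2(\dot\sigma)\,\de s$.

\begin{proposition}\label{deformation}
Assume \eqref{nonint}. For every compact set $K\subset\Pa$ there exist a continuous map $h\colon K\to\Pa$, homotopic to the inclusion, and a constant $M$ such that $E_\eps\leq M$ on $h(K)$ for all $\eps>0$.
\end{proposition}

\begin{proof}
The images of the paths in $K$ fill a compact set $Q\subset S$. Let $\lambda_r$ and $r_0$ be given by Lemma~\ref{loops}, and write $\lambda=\lambda_{r_0}$. Since $\A$ is open and $\lambda$ is periodic in $\theta$, there is $\delta>0$ such that the compact set
\[
\mathcal C:=\big\{\partial_\theta\lambda(x,\theta)+\partial_x\lambda(x,\theta)[u]:\ x\in Q,\ \theta\in\R,\ u\in T_xS,\ |u|\leq\delta\big\}
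\]
is contained in $\A$. Let $C$ be the maximum of $F$ on $\mathcal C$.

For $\sigma\in K$ let $L_\sigma(s):=\int_0^s(1+|\dot\sigma|)$. Choose an integer $N$ with $2\pi N\delta\geq\max_{\sigma\in K}L_\sigma(1)$, and define
\[
\theta_\sigma(s):=2\pi N\,\frac{L_\sigma(s)}{L_\sigma(1)},\qquad
h_r(\sigma)(s):=\lambda_r\big(\sigma(s),\theta_\sigma(s)\big),\qquad r\in[0,r_0].
\]
As $\theta_\sigma(0)=0$ and $\theta_\sigma(1)=2\pi N$, the path $h_r(\sigma)$ joins $x_0$ to $x_1$. The map $\sigma\mapsto|\dot\sigma|$ is continuous into $L^2$, so $\sigma\mapsto\theta_\sigma$ is continuous into $W^{1,2}$. Composition with a smooth map acts continuously on $W^{1,2}$ paths. Hence $h_r$ is a homotopy in $\Pa$ from the inclusion $h_0$ to $h:=h_{r_0}$.

By the choice of $N$, and since $L_\sigma(1)\geq1$, we have almost everywhere
\[
\delta^{-1}(1+|\dot\sigma|)\leq\dot\theta_\sigma\leq2\pi N(1+|\dot\sigma|).
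\]
The velocity of $\gamma=h(\sigma)$ is
\[
\dot\gamma=\dot\theta_\sigma\,\big(\partial_\theta\lambda+\partial_x\lambda[\dot\sigma/\dot\theta_\sigma]\big),
\]
and the vector in parentheses belongs to $\mathcal C$. By \eqref{monotone}, $F_\eps(\dot\gamma)\leq F(\dot\gamma)\leq C\dot\theta_\sigma$ almost everywhere. Therefore
\[
E_\eps(\gamma)\leq2\pi^2N^2C^2\max_{\sigma\in K}\int_0^1(1+|\dot\sigma|)^2\,\de s=:M .\qedhere
\]
\end{proof}

\section{Geodesics of arbitrarily large length}\label{mainsec}

For $A\subset\Pa$, the \emph{category} $\cat A$ is the least number of closed sets, each contractible in $\Pa$, needed to cover $A$. If $K$ is compact and $h\colon K\to\Pa$ is homotopic to the inclusion, then $\cat h(K)\geq\cat K$, because the preimage of such a covering of $h(K)$ is such a covering of $K$. We quote two known results, neither of which involves singular metrics.

\begin{itemize}
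\item[(FH)] If $S$ is not contractible, then $\Pa$ contains compact sets of arbitrarily large category \cite[Proposition 3.2]{FadHus91}.
\smallskip
\item[(LS)] Let $G$ be a regular Finsler metric on $S$ whose closed forward and backward balls have compact intersections, and let $E_G(\sigma)=\frac12\int_0^1G^2(\dot\sigma)\,\de s$. Then each sublevel $\{E_G\leq c\}\subset\Pa$ has finite category. Moreover, if $c=\inf_{\cat A\geq k}\sup_AE_G$ is finite and positive for some $k\geq1$, then $G$ has a geodesic of length $\sqrt{2c}$ from $x_0$ to $x_1$.
\end{itemize}

Statement (LS) is the Lusternik-Schnirelman theorem \cite[Theorem 2.6.5 and Proposition 2.6.10]{Masiel94} applied to $E_G$. The regularity of the critical points and the Palais-Smale condition are proved in \cite[Section 2 and Theorem 3.1]{CaJaMa11}. Completeness is assumed there in order to confine paths of bounded energy to a compact set, and the condition on the balls suffices for this; see the discussion preceding \cite[Theorem 5.2]{CaJaSa11}.

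\begin{theorem}\label{main}
Let $F$ be a Randers-Kropina metric on $S$ and let $x_0,x_1\in S$. Suppose that
\begin{itemize}
\item[(a)] $S$ is not contractible;
\item[(b)] \eqref{star} is satisfied;
\item[(c)] $\omega\wedge\de\omega\neq0$ at every zero of $\Lambda$;
\item[(d)] $x_0\neq x_1$ or $\Lambda(x_0)>0$.
\end{itemize}
Then there is a sequence of geodesics of $F$ from $x_0$ to $x_1$ whose $F$-lengths tend to $+\infty$.
\end{theorem}

\begin{proof}
For $k\geq1$ and $\eps\in(0,\bar\eps]$, let
\[
c_k(\eps):=\inf_{\cat A\geq k}\ \sup_AE_\eps .
\]
By (FH) there is a compact set $K\subset\Pa$ with $\cat K\geq k$. Proposition~\ref{deformation} turns it into a set $h(K)$, again of category at least $k$, on which all the $E_\eps$ are bounded by one constant $M_k$. So $c_k(\eps)\leq M_k$. By \eqref{monotone}, $c_k(\eps)$ is a non-increasing function of $\eps$. It thus has a limit $c_k$ as $\eps\to0$, and
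\[
c_k(\bar\eps)\leq c_k(\eps)\leq c_k\leq M_k .
\]
The sublevels of $E_{\bar\eps}$ have finite category, so $c_k(\bar\eps)\to+\infty$ as $k\to\infty$.

Let $k$ be so large that $c_k(\bar\eps)>0$. By (LS), for each $\eps\in(0,\bar\eps]$ the metric $F_\eps$ has a geodesic of length $\sqrt{2c_k(\eps)}$ from $x_0$ to $x_1$. Proposition~\ref{limit} then gives a geodesic of $F$ from $x_0$ to $x_1$ of length $\sqrt{2c_k}\geq\sqrt{2c_k(\bar\eps)}$. These lengths tend to $+\infty$ with $k$.
\end{proof}

\begin{remark}\label{comparison}
Theorem~\ref{main} contains \cite[Theorem 5.1]{CJM}. Hypotheses (a) and (b) are the same. In place of (c), that theorem requires $\omega\wedge\de\omega\neq0$ on all of $S$, a global bound on $|\omega|$, and a uniform lower bound on $\de\omega$ in local frames of $\ker\omega$. Its hypothesis (d) formally allows one more case, namely $x_0=x_1$, $\Lambda(x_0)=0$ and $\de\Lambda_{x_0}(\ker\omega_{x_0})\neq0$. This case never occurs, since a zero of the non-negative function $\Lambda$ is a minimum, and so $\de\Lambda$ vanishes there.
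\end{remark}

\begin{remark}
Hypothesis (c) cannot be omitted. On the flat manifold $S^1\times\R^2$, take $\Lambda=0$ and $\omega=-\de z$, where $z$ is a linear coordinate on $\R^2$. Each $F_\eps$ with $\eps>0$ is translation invariant, so \eqref{star} holds. But $z$ increases strictly along admissible curves, and no geodesic joins $x_0$ to $x_1$ if $z(x_1)\leq z(x_0)$.
\end{remark}

\begin{remark}
The applications given in \cite{CJM} carry over to the present hypotheses. The case $\Lambda\equiv0$, $x_0\neq x_1$ is the multiplicity theorem for Kropina metrics. By \cite[Theorem 5.5]{CaJaSa24}, Theorem~\ref{main} also provides future-pointing light rays of the metric $g_0+\omega\otimes\de t+\de t\otimes\omega-\Lambda\,\de t^2$ from $(x_0,0)$ to the line $\{x_1\}\times\R$, with unbounded arrival times. For Zermelo's problem with a wind $W$, $|W|\leq1$, one takes $\omega=-g_0(W,\cdot)$ and $\Lambda=1-|W|^2$. Then (c) concerns only the points where $|W|=1$, and the wind is allowed to vanish elsewhere.
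\end{remark}

\end{document}
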